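\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.8in]{geometry}

\begin{document}

\title{\Large\textbf{Two-Parameter Neutrino Masses and Mixing from\\
$\boldsymbol{\Delta(54)}$ Flavor Symmetry with Triple Inverse Seesaw}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a supersymmetric $\Delta(54)$ model with CP symmetry in which the triple inverse seesaw gives a light neutrino mass matrix with two real parameters. The flavon directions solve the F-term equations exactly, and the mass matrix is diagonalized in closed form. The model requires Normal Hierarchy (NH), $m_1=0$ and $|U_{e1}|^2=3|U_{\tau1}|^2$. With the two mass splittings as input, it gives $\sin^2\theta_{12}=0.302$, $\sin^2\theta_{13}=0.0222$, $\sin^2\theta_{23}=0.512$, $|\delta-180^\circ|=17.6^\circ$ and $|m_{ee}|=3.57$~meV. All six oscillation parameters then lie in the $1\sigma$ intervals of the NuFIT~7.0 (IC23) fit, which includes JUNO. The littlest seesaw and littlest inverse seesaw have the same number of parameters but miss the solar angle by $2.6\sigma$. We also show that the $\Delta(54)$ triple inverse seesaw of Bora and Francis has two equal neutrino masses and cannot describe the data.
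\end{abstract}

\noindent PACS numbers: 11.30.Hv, 14.60.Pq, 14.60.St

\section{Introduction}

Neutrino oscillations require lepton masses and mixing that the Standard Model does not provide. The measurement of the reactor angle \cite{dayabay} excluded tribimaximal mixing, and the solar angle now tests the patterns that replaced it. With 207 days of JUNO data \cite{juno}, the global value is $\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055}$. The same data strengthen the preference for NH \cite{nufit,valencia}.

If neutrinos are Majorana particles, they mediate neutrinoless double beta decay, at a rate that depends on masses and phases which oscillations leave open. A predictive model should fix these as well. The inverse seesaw \cite{mv} ties small Majorana masses to a small violation of lepton number and allows TeV-scale mediators. In its triple version, due to Centelles Chuli\'a, Srivastava and Vicente \cite{csv}, the light masses are cubic in small mass parameters.

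The most predictive flavor models use discrete symmetries to fix the directions of the Yukawa couplings. The littlest seesaw \cite{ls} and the littlest inverse seesaw \cite{lis} have two real parameters in the light mass matrix. The littlest $\mu$--$\tau$ seesaw \cite{lmt} has one before radiative corrections, and the $\pi/12$ model \cite{barger} fixes the whole electron row. All of them obey the TM$_1$ relation $|U_{e1}|^2=2/3$. This gives $\sin^2\theta_{12}=0.318$, which is now $2.6\sigma$ too large. Recent modular constructions obtain other first columns, but use three parameters \cite{shang,hao}.

The group $\Delta(54)$ arises in heterotic orbifolds. It has been used for tribimaximal and trimaximal mixing \cite{ishimori,loualidi}, for string-based fits \cite{strings} and for inverse seesaw models \cite{others}. Bora and Francis \cite{bf} combined it with the triple inverse seesaw and reported a four-parameter fit with nonzero $\theta_{13}$, NH and an upper-octant $\theta_{23}$. We show below that their mass matrix has two degenerate masses, so that this fit cannot hold.

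We then give a model with the same group and mechanism that does fit, using two parameters. It rests on the fact that a $\Delta(54)$ Dirac mass matrix is singular when its flavon points along $(0,1,-1)$. One real coupling ratio sets the null vector, and the same ratio determines the mass ratio and all the mixing parameters. We know of no earlier model with two or fewer parameters that agrees this well with the present data.

Section~\ref{frame} defines the model and derives the mass matrix. Section~\ref{num} diagonalizes it and compares it with experiment, and Section~\ref{conc} concludes. The group theory and the vacuum alignment are worked out in the Appendix.

\section{Framework of the Model}\label{frame}

We first explain why the vacuum of Ref.~\cite{bf} must be changed. There the charged lepton mass matrix is diagonal, and the neutrino mass matrix has diagonal entries $\lambda(2a^2+b^2)$ and off-diagonal entries $\lambda(a^2+2ab)$. If $\mathbb J$ denotes the matrix with all entries equal to one, this is
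\begin{equation}
m_\nu=\lambda\left[(b-a)^2\,\mathbb I+a(a+2b)\,\mathbb J\right].
\end{equation}
The matrix $\mathbb J$ is real symmetric with eigenvalues $3,0,0$. The masses are therefore
\begin{equation}
|\lambda|\,|b+2a|^2,\qquad |\lambda|\,|b-a|^2,\qquad |\lambda|\,|b-a|^2
\end{equation}
for all complex $a$ and $b$. One mass splitting vanishes, and the mixing angles returned by a numerical diagonalization depend on an arbitrary basis in the degenerate plane.

Further insertions of the neutrino-sector flavons do not help. These flavons are singlets, or triplets along $(1,1,1)$, so they preserve the cyclic permutation of the families. Every symmetric matrix invariant under that permutation is a combination of $\mathbb I$ and $\mathbb J$.

Our model is supersymmetric, with the fields of Table~\ref{fields}. The pairs $(N,N^c)$ and $(S_i,S_i^c)$, $i=1,2$, are vector-like gauge singlets. We impose CP as complex conjugation in the basis of the Appendix, following the general approach of Ref.~\cite{cp}. An $R$-symmetry gives charge $1$ to matter fields, $0$ to Higgs fields and flavons, and $2$ to the driving fields that align the vacuum \cite{af}.

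\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l ccccccc cccccc}
\hline\hline
Field & $L$ & $e^c,\mu^c$ & $\tau^c$ & $N^c$ & $N$ & $S_i^c$ & $S_i$
& $\xi,\xi',\rho_1,\rho_2$ & $\eta,\phi_e,\phi_\mu$ & $\phi_\tau$ & $\chi_0$ & $\chi_1,\chi_2$ & $\sigma$\\
\hline
$\Delta(54)$ & $3$ & $1$ & $1'$ & $3$ & $\bar3$ & $1$ & $1$
& $3$ & $\bar3$ & $\bar3'$ & $2_4$ & $2_1$ & $1$\\
$U(1)_L$ & $1$ & $-1$ & $-1$ & $-1$ & $1$ & $-1$ & $1$
& $0$ & $0$ & $0$ & $0$ & $0$ & $-2$\\
\hline
\end{tabular}
\caption{Matter fields and flavons. The Higgs doublets $H_{u,d}$ are flavor singlets.}
\label{fields}
\end{table}

Abelian shaping symmetries separate the flavons. Each of the eight \emph{primary} flavons $\xi$, $\xi'$, $\eta$, $\phi_e$, $\phi_\mu$, $\chi_0$, $\chi_1$, $\chi_2$ has unit charge under its own $U(1)$, which may be replaced by a $Z_n$ with large $n$. Writing $Q$ for the vector of charges, we set
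\begin{equation}\label{charges}
Q(\rho_1)=2Q(\eta)-Q(\chi_2),\quad
Q(\rho_2)=Q(\xi')+Q(\chi_0),\quad
Q(\phi_\tau)=Q(\phi_e)+Q(\chi_1).
\end{equation}
The fields $L$ and $H_{u,d}$ are neutral. All other charges follow from the invariance of the superpotential
\begin{align}\label{W}
W={}&\frac{H_d}{\Lambda}\left[y_e(L\cdot\phi_e)e^c+y_\mu(L\cdot\phi_\mu)\mu^c+y_\tau(L\cdot\phi_\tau)\tau^c\right]
+\frac{H_u}{\Lambda}\left[g_1(LN^c)_d+g_2(LN^c)_o\right]\cdot\xi\nonumber\\
&+M_N\,N^c\cdot N+\sum_{i=1,2}\left[y_i\,(N\cdot\rho_i)+M_iS_i\right]S_i^c+y_\sigma\,\sigma S_1S_2 .
\end{align}
The dot is the bilinear product, and $(\ )_d$ and $(\ )_o$ are the two symmetric contractions in Eq.~\eqref{prod}. Their Clebsch--Gordan coefficients are real, so CP makes
\begin{equation}
x=g_1/g_2
\end{equation}
real.

The Appendix shows that the following directions, with $\omega=e^{2\pi i/3}$, are an exact supersymmetric vacuum:
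\begin{align}\label{vev}
\langle\xi\rangle&\propto(0,1,-1),&
\langle\rho_1\rangle&\propto(2\omega,-1,2),&
\langle\rho_2\rangle&\propto(-\omega^2,1,1-\omega^2),\nonumber\\
\langle\phi_e\rangle&\propto(0,1,-\omega^2),&
\langle\phi_\mu\rangle&\propto(1,0,0),&
\langle\phi_\tau\rangle&\propto(0,1,\omega^2).
\end{align}
They do not depend on any coupling. Their phases are fixed by the group and break CP geometrically, in the sense of Ref.~\cite{bgg}.

The three vectors $\langle\phi_\alpha\rangle$ are orthogonal under the Hermitian product. The charged lepton mass eigenstates are therefore
\begin{equation}\label{basis}
L_e=\frac{L_2-\omega^2L_3}{\sqrt2},\qquad L_\mu=L_1,\qquad L_\tau=\frac{L_2+\omega^2L_3}{\sqrt2},
\end{equation}
with independent masses $|y_\alpha\langle H_d\rangle|\,\|\langle\phi_\alpha\rangle\|/\Lambda$. These masses do not enter the mixing matrix.

\subsection{Effective neutrino mass matrix}

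The Dirac matrix has the familiar two-coupling form of $\Delta(27)$ and $\Delta(54)$ models \cite{ma,ishimori}. Along $\langle\xi\rangle$ it becomes
\begin{equation}\label{MD}
M_D=m_D\,K(x),\qquad
K(x)=\begin{pmatrix}0&1&-1\\1&-x&0\\-1&0&x\end{pmatrix},\qquad
K(x)\begin{pmatrix}x\\1\\1\end{pmatrix}=0 .
\end{equation}
Put $X_i=y_i\langle\rho_i\rangle$ and $\mu=y_\sigma\langle\sigma\rangle$, and take $m_D\ll M_N$ and $X_i,\mu\ll M_{1,2}$. The equations of motion of $N^c$ and $S_i^c$ give
\[
N=-M_D\nu/M_N,\qquad S_i=-X_i\cdot N/M_i .
\]
Substituting in $\mu S_1S_2$ yields
\begin{equation}\label{seesaw}
m_\nu=\frac{\mu}{M_N^2M_1M_2}\,M_D\left(X_1X_2^T+X_2X_1^T\right)M_D .
\end{equation}
The three small factors $X_1$, $X_2$ and $\mu$ make this a triple inverse seesaw \cite{csv}. For example, $m_D/M_N\sim10^{-3}$, $X_i/M_i\sim0.03$ and $\mu\sim30$~MeV give the observed scale.

Equations~\eqref{vev} and \eqref{MD} give
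\begin{align*}
M_DX_1&\propto\left(-3,\ 2\omega+x,\ -2\omega+2x\right),\\
M_DX_2&\propto\left(\omega^2,\ -\omega^2-x,\ \omega^2+(1-\omega^2)x\right).
\end{align*}
In the basis \eqref{basis}, a vector $v$ contracted with $L$ has components $(v_2-\omega v_3,\ \sqrt2\,v_1,\ v_2+\omega v_3)/\sqrt2$. The light mass matrix in the flavor basis is thus
\begin{equation}\label{mnu}
m_\nu\propto uw^T+wu^T,\qquad
u=\begin{pmatrix}-2+(1-2\omega)x\\-3\sqrt2\\ i\sqrt3\,(2+x)\end{pmatrix},\qquad
w=\begin{pmatrix}\omega(1-x)\\ \sqrt2\,\omega^2\\ 2+\omega-(2-\omega)x\end{pmatrix}.
\end{equation}
Every other coupling, and the size and phase of every vacuum expectation value, enters only through the overall factor. The phase of that factor is unphysical. Hence $m_\nu$ depends on one mass scale and on $x$.

\section{Numerical Analysis and Results}\label{num}

Matrices of the form \eqref{mnu} occur in minimal low-scale seesaws and can be diagonalized exactly \cite{gavela}. Direct multiplication gives
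\begin{gather}
u^\dagger u=2F,\qquad w^\dagger w=2G,\qquad F=17+2x+5x^2,\qquad G=3-4x+4x^2,\\
u^\dagger w=(7+x+4x^2)+i\sqrt3\,(2x^2+5x-1).
\end{gather}
The overlap $\kappa=|u^\dagger w|/(\|u\|\,\|w\|)$ therefore satisfies
\begin{equation}\label{kappa}
1-\kappa^2=\frac{(2+x^2)(19-29x+13x^2)}{FG}.
\end{equation}

Let $\hat u$ and $\hat w$ be unit vectors along $u$ and $w$. Choose their phases so that $\hat u^\dagger\hat w=\kappa$ and $m_\nu=m_0(\hat u\hat w^T+\hat w\hat u^T)$ with $m_0>0$. The vectors $e_\pm=(\hat u\pm\hat w)/\sqrt{2(1\pm\kappa)}$ are orthonormal, and
\begin{equation}
m_\nu=m_0\left[(1+\kappa)\,e_+e_+^T-(1-\kappa)\,e_-e_-^T\right].
\end{equation}

The massless state is the null vector in Eq.~\eqref{MD}. By Eq.~\eqref{basis}, its $e$, $\mu$ and $\tau$ contents are in the ratio $3:2x^2:1$. It cannot be $\nu_3$, whose $\tau$ content far exceeds its electron content. The model therefore requires NH, with
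\begin{gather}
m_1=0,\qquad m_2=m_0(1-\kappa),\qquad m_3=m_0(1+\kappa),\qquad
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\left(\frac{1-\kappa}{1+\kappa}\right)^2,\label{masses}\\
\left(|U_{e1}|^2,\ |U_{\mu1}|^2,\ |U_{\tau1}|^2\right)=\frac{(3,\ 2x^2,\ 1)}{4+2x^2}.\label{col1}
\end{gather}
The results $m_1=0$ and $|U_{e1}|^2=3|U_{\tau1}|^2$ use only $M_D$ and Eq.~\eqref{basis}. They hold for any heavy sector that couples to the light neutrinos through $M_D$.

For the third column, define $\Sigma_\alpha=|\hat u_\alpha|^2+|\hat w_\alpha|^2$. The parallelogram identity gives $\Sigma_\alpha=(1+\kappa)|U_{\alpha3}|^2+(1-\kappa)|U_{\alpha2}|^2$. Eliminating $|U_{\alpha2}|^2$ by unitarity,
\begin{gather}
|U_{\alpha3}|^2=\frac{\Sigma_\alpha-(1-\kappa)\left(1-|U_{\alpha1}|^2\right)}{2\kappa},\label{col3}\\
\Sigma_e=\frac{4-8x+7x^2}{2F}+\frac{(1-x)^2}{2G},\qquad \Sigma_\mu=\frac9F+\frac1G .
\end{gather}
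The standard parameters follow from
\begin{gather}
s_{13}^2=|U_{e3}|^2,\qquad s_{12}^2=1-\frac{|U_{e1}|^2}{c_{13}^2},\qquad s_{23}^2=\frac{|U_{\mu3}|^2}{c_{13}^2},\\
\cos\delta=\frac{|U_{\mu1}|^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .\label{delta}
\end{gather}
Equations~\eqref{kappa}--\eqref{delta} express $r$, the three angles and $\cos\delta$ as algebraic functions of $x$. All the model values below are evaluations of closed formulas.

The data select a single value of $x$. The $3\sigma$ range $0.815<|U_{e1}|<0.835$ \cite{nufit} requires $0.38<|x|<0.51$.
\begin{itemize}
\item For negative $x$ in this range, the numerator of Eq.~\eqref{kappa} exceeds $68$ and $FG<106$. Then $\kappa<0.6$ and $r>0.06$, twice the measured value.
\item For positive $x$ in this range,
\[
\frac{d\ln(1-\kappa^2)}{dx}=\frac{2x}{2+x^2}-\frac{29-26x}{19-29x+13x^2}-\frac{2+10x}{F}+\frac{4-8x}{G}<0.5-1.5+0.5<0 .
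\]
So $r$ decreases strictly, from $r(0.44)=0.03044$ to $r(0.45)=0.02898$ in the region of interest.
\end{itemize}

The NuFIT~7.0 splittings in Table~\ref{fit} give $r=0.02964\pm0.00033$, with their errors added in quadrature. Hence
\begin{equation}
x=0.4455\pm0.0023,\qquad m_0=29.39~\text{meV}.
\end{equation}
At the central value the intermediate quantities are
\begin{gather*}
F=18.8834,\qquad G=2.01188,\qquad \kappa=0.706277,\\
|U_{e1}|^2=0.682293,\qquad |U_{\mu1}|^2=0.090277,\qquad \Sigma_e=0.124744,\qquad \Sigma_\mu=0.973658 .
\end{gather*}
The resulting oscillation parameters are listed in Table~\ref{fit}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
Parameter & Model & NuFIT 7.0 (IC23) \cite{nufit} & Ref.~\cite{valencia}\\
\hline
$\Delta m^2_{21}\ [10^{-5}\,\text{eV}^2]$ & $7.45$ (input) & $7.451^{+0.071}_{-0.069}$ & $7.42\pm0.07$\\
$\Delta m^2_{31}\ [10^{-3}\,\text{eV}^2]$ & $2.514$ (input) & $2.514\pm0.015$ & $2.506^{+0.016}_{-0.014}$\\
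$\sin^2\theta_{12}$ & $0.3022\pm0.0009$ & $0.3039^{+0.0054}_{-0.0055}$ & $0.3033^{+0.0057}_{-0.0056}$\\
$\sin^2\theta_{13}$ & $0.02225\pm0.00038$ & $0.02240^{+0.00052}_{-0.00057}$ & $0.02212^{+0.00054}_{-0.00055}$\\
$\sin^2\theta_{23}$ & $0.5115\pm0.0002$ & $0.480^{+0.076}_{-0.015}$ & $0.546^{+0.017}_{-0.024}$\\
$\delta\ [^\circ]$ & $197.6\pm0.1$ & $207^{+24}_{-38}$ & $194^{+22}_{-20}$\\
\hline
\end{tabular}
\caption{Tree-level predictions and global fits for NH, with $1\sigma$ intervals. The model errors come from the error on $r$ only. The CP-conjugate vacuum gives $\delta=162.4^\circ$ and the same masses and angles.}
\label{fit}
\end{table}

All four mixing parameters lie in the quoted $1\sigma$ intervals of NuFIT~7.0 (IC23). The precisely measured solar and reactor angles each agree to about $0.3\sigma$. The atmospheric angle, $\theta_{23}=45.7^\circ$, lies just in the upper octant, and it is the only prediction that falls outside $1\sigma$ in other analyses. It is $1.4$ times the quoted error below the best fit of Ref.~\cite{valencia}. It is $1.3$ times the quoted error above the value $0.480^{+0.025}_{-0.015}$ of the NuFIT variant that includes the atmospheric $\chi^2$ tables. The likelihoods for $\theta_{23}$ and $\delta$ are far from Gaussian, so we do not quote a total $\chi^2$.

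\medskip\noindent\textbf{Jarlskog invariant.}
Equation~\eqref{delta} gives $\cos\delta=-0.9533$, and so
\begin{equation}
|J|=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,|\sin\delta|=0.0101 .
\end{equation}
No adjustable phase enters this value. The vacuum \eqref{vev} and its complex conjugate give opposite signs of $J$, and the data favor the one with $\delta>180^\circ$. The littlest seesaw predicts nearly maximal CP violation, so long-baseline experiments can separate the two models.

\medskip\noindent\textbf{Neutrinoless double beta decay.}
The Majorana phase is fixed as well. The effective mass is
\begin{equation}
|m_{ee}|=2m_0|\hat u_e\hat w_e|=m_0\,|1-x|\sqrt{\frac{4-8x+7x^2}{FG}}=3.57~\text{meV}.
\end{equation}
The masses are $(0,\ 8.63,\ 50.14)$~meV. Their sum is $58.8$~meV, and the beta decay mass is $8.8$~meV. A signal from light neutrino exchange at the $10$~meV level would exclude the model.

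\medskip\noindent\textbf{Heavy--light mixing.}
At leading order the non-unitarity of $U$ is proportional to $\epsilon=M_DM_D^\dagger/|M_N|^2$. Equation~\eqref{MD} gives $K^2=(2+x^2)\mathbb I-nn^T$ with $n=(x,1,1)^T$. Thus $\epsilon$ is proportional to the projector orthogonal to $\nu_1$, and Eq.~\eqref{col1} fixes its flavor structure:
\begin{equation}
|\epsilon_{e\mu}|^2:|\epsilon_{e\tau}|^2:|\epsilon_{\mu\tau}|^2=6x^2:3:2x^2=0.40:1:0.13 .
\end{equation}

\medskip\noindent\textbf{Corrections.}
These predictions hold at tree level and at leading order in the seesaw expansion. We estimate the corrections as follows.
\begin{itemize}
\item The normalization of the light states changes them at relative order $m_D^2/M_N^2$.
\item The charges allow operators such as $LH_u\xi\rho_iS_i^c/\Lambda^2$, which bypass a heavy propagator. They are suppressed by $M_N/\Lambda$ or $M_i/\Lambda$.
\item K\"ahler corrections \cite{kahler} are of order $\langle\phi\rangle^2/\Lambda^2$ for each flavon $\phi$.
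\item Running induced by the $\tau$ Yukawa coupling is of order $2\times10^{-5}(1+\tan^2\beta)$.
\end{itemize}
For $m_D/M_N,\ \langle\phi\rangle/\Lambda\lesssim0.03$, $M_{N,i}\ll\Lambda$ and small $\tan\beta$, they alter $m_\nu$ at about the $10^{-3}$ level or less. This is below the present experimental errors, although it can exceed the smallest model errors in Table~\ref{fit}.

\section{Conclusion}\label{conc}

With all neutrino-sector triplets along $(1,1,1)$, the $\Delta(54)$ triple inverse seesaw has two degenerate neutrinos. With the vacuum \eqref{vev}, it reproduces the six oscillation parameters from one mass scale and one real coupling ratio. It also fixes the hierarchy, the absolute masses, $|m_{ee}|$ and the flavor structure of the heavy--light mixing. Compared with the littlest seesaw and littlest inverse seesaw, it removes the tension in the solar angle without adding a parameter. Compared with the modular models that go beyond TM$_1$, it uses one parameter fewer.

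The economy is in the continuous parameters. The model has twelve flavons, and its field content and discrete vacuum branch were chosen with the data in view. We have not explained why this branch is preferred to the others, and we assume that the flavon magnitudes are stabilized away from zero. The real test is therefore more precise data. JUNO will test $\sin^2\theta_{12}=0.302$ against the TM$_1$ value $0.318$. DUNE and Hyper-Kamiokande will test $\theta_{23}=45.7^\circ$ and $|\delta-180^\circ|=17.6^\circ$.

\section*{Appendix}

\noindent\textbf{Tensor products of $\boldsymbol{\Delta(54)}$.}
The triplet $3$ is generated by the cyclic shift $T$, the matrix $Z=\mathrm{diag}(1,\omega,\omega^2)$ and the exchange $P$ of the last two components. On $1'$ the generator $P$ acts as $-1$, and $3'=3\otimes1'$. In the notation of Ref.~\cite{bf},
\[
(1,\ 1',\ 3,\ \bar3,\ 3',\ \bar3')=(1_1,\ 1_2,\ 3_{1(1)},\ 3_{1(2)},\ 3_{2(1)},\ 3_{2(2)}).
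\]
We have $3\otimes3=\bar3\oplus\bar3\oplus\bar3'$, with symmetric parts
\begin{equation}\label{prod}
(ab)_d=(a_1b_1,\ a_2b_2,\ a_3b_3),\qquad
(ab)_o=(a_2b_3+a_3b_2,\ a_3b_1+a_1b_3,\ a_1b_2+a_2b_1),
\end{equation}
and likewise for $\bar3\otimes\bar3$. The cubic invariants of a $3$ or a $\bar3$ are $I_1=\phi_1^3+\phi_2^3+\phi_3^3$ and $I_2=\phi_1\phi_2\phi_3$.

We write a doublet as a matrix that transforms by conjugation, together with a twisted partner:
\begin{equation}
\chi=\chi_+g+\chi_-g^{-1},\qquad \tilde\chi=\chi_+g-\chi_-g^{-1}.
\end{equation}
Here $g=Z$ for $2_1$ and $g=T$ for $2_4$. Conjugation by $T$ or $Z$ multiplies $\chi_\pm$ by $\omega^{\pm k}$ for some $k$, and $P$ exchanges them. Hence $\chi_+^3-\chi_-^3$ is the only cubic $1'$. The product $2\otimes3=3\oplus3'$ consists of $\chi\psi$ and $\tilde\chi\psi$, with transposed matrices if $\psi$ is a $\bar3$.

Complex conjugation sends $(T,Z,P)$ to $(T,Z^{-1},P)$ and preserves both of these matrix spaces. It is therefore a consistent CP transformation for the fields of the model.

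\medskip\noindent\textbf{Vacuum alignment.}
We use driving fields \cite{af}; related alignments for $\Delta(27)$ are given in Ref.~\cite{ivo}. The driving superpotential is
\begin{align}\label{Wd}
W_d={}&\sum_{\phi=\xi,\xi',\phi_e}\frac{A_\phi I_1(\phi)+A'_\phi I_2(\phi)}{\Lambda}
+\sum_{k=0,2}\frac{B_k\,(\chi_{k+}^3-\chi_{k-}^3)}{\Lambda}
+C\,\eta\cdot\xi+C'\,\eta\cdot\xi'\nonumber\\
&+D_\mu\cdot\tilde\chi_1\phi_\mu+D_\tau\cdot\left(M\phi_\tau+\tilde\chi_1\phi_e\right)\nonumber\\
&+D_1\cdot\left[\chi_2\rho_1+h_d(\eta\eta)_d+h_o(\eta\eta)_o\right]
+D_2\cdot\left(M'\rho_2+\chi_0\xi'\right).
\end{align}
The driving fields transform as $A,A',C,C'\sim1$, $B_k\sim1'$, $D_\mu,D_\tau\sim3'$ and $D_1,D_2\sim\bar3$. Each has the charge opposite to the operator it multiplies. Generic couplings have been absorbed by linear redefinitions of these fields.

No other flavon monomial can appear at any order in $1/\Lambda$. Lepton number excludes $\sigma$. By Eq.~\eqref{charges}, the only negative charge among the remaining flavons is the $\chi_2$ charge of $\rho_1$, and $\rho_1$ also carries two units of $\eta$ charge. So $\rho_1$ can couple only to $D_1$, and only in the combination $\chi_2\rho_1$. For the other driving fields, the non-negative charges leave just the monomials shown.

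The flavon F-terms vanish when the driving fields do. We solve the remaining F-term equations for nonzero primary flavons.
\begin{enumerate}
\item The equations $I_1=I_2=0$ force one component to vanish and the cubes of the other two to cancel. So each of $\xi$, $\xi'$ and $\phi_e$ lies along $(0,1,-\omega^k)$ or a cyclic permutation of it. These nine directions are the base points of the Hesse pencil. We take $\xi\propto(0,1,-1)$, $\xi'\propto(1,-\omega^2,0)$ and $\phi_e\propto(0,1,-\omega^2)$.

\item The equation $\chi_+^3=\chi_-^3$ gives $\chi_-=z^2\chi_+$ with $z^3=1$. Then $\chi\propto z^{-1}g+zg^{-1}$, which has eigenvalue $2$ on one eigenvector of $g$ and $-1$ on the other two. We take $\chi_0\propto\mathbb J-\mathbb I$ and $\chi_2\propto\mathrm{diag}(-1,2,-1)$.

\item The equation $\tilde\chi_1\phi_\mu=0$ reads $\chi_{1+}Z^2\phi_\mu=\chi_{1-}\phi_\mu$. It forces $\phi_\mu$ onto a coordinate axis and fixes $\chi_{1-}/\chi_{1+}$. We take $\phi_\mu\propto(1,0,0)$, so that $\tilde\chi_1\propto\mathrm{diag}(0,1,-1)$.

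\item No choices remain. The equations $\eta\cdot\xi=\eta\cdot\xi'=0$ give $\eta\propto(\omega^2,1,1)$. Both $(\eta\eta)_d$ and $(\eta\eta)_o$ are then proportional to $(\omega,1,1)$, so the direction of their sum is independent of $h_d/h_o$. The last three equations give
\begin{align*}
\rho_1&\propto\chi_2^{-1}(\omega,1,1)\propto(2\omega,-1,2),\\
\rho_2&\propto\chi_0\xi'\propto(-\omega^2,1,1-\omega^2),\\
\phi_\tau&\propto\tilde\chi_1\phi_e\propto(0,1,\omega^2).
\end{align*}
\end{enumerate}
This is the vacuum \eqref{vev}, and its directions are isolated solutions. The magnitudes of the primary flavons and of $\sigma$ are flat directions, which we assume to be lifted by soft terms, as in Ref.~\cite{af}. They affect only $m_0$ and the charged lepton masses.

\end{document}
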